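# Weyl asymptotics for fractional elliptic operators and mixed problems, without a boundary parametrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Grubb's Weyl formula for the singular values of the Dirichlet realization of an elliptic pseudodifferential operator of order $2a$ with type and factorization index $a>0$. It rests on the observation that an operator with the right Sobolev mapping property, which is pseudodifferential outside a closed null set, obeys Weyl's law. At the boundary only an a priori estimate is needed, and we prove it with an explicit test function.

The same observation gives the spectral asymptotics of the Krein resolvent difference for the mixed problem, in every dimension $n\ge2$ and for every interface of measure zero.

## Introduction

Two spectral asymptotic formulas were established by Grubb in [G15b]. After the preliminaries in Chapter 1, we reprove the principal one (Th. 2.7 there) in Chapter 2, and the second one (Th. 3.8 there) in Chapter 3. The results of [G15b] on regularity of eigenfunctions and on domains are neither used nor reproved.

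*On Chapter 2.* Let $P$ be an elliptic pseudodifferential operator ($\psi$do) of order $2a$, with type and factorization index $a$ relative to a smooth bounded set $\Omega$. It need not be symmetric or strongly elliptic. The formula for its Dirichlet realization is
$$
s_j(P_{\rm Dir})\sim C(P,\Omega)\,j^{2a/n}\quad\text{for }j\to\infty. \tag{0.1}
$$
For $(-\Delta)^a$ it goes back to Blumenthal and Getoor [BG59]. Geisinger [Ge14] has a short proof for selfadjoint constant-coefficient operators. Grubb [G23] treats nonsmooth symbols and Lipschitz domains, for symmetric strongly elliptic operators with even symbol and $a<1$.

The only proof we know in full generality is that of [G15b]. It starts from the parametrix of [G15a], which is built from order-reducing operators and the Boutet de Monvel calculus. It then uses the asymptotics of products of truncated $\psi$do's [G11b], a theorem of Laptev [L81], and Schatten class estimates for singular Green operators.

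None of these tools is needed here. The resolvent is bounded from $H^{-a}$ to $H^a$, and this alone makes the contribution from a thin boundary layer small. Outside the layer, the resolvent is principally an ordinary parametrix. Besides the basic $\psi$do calculus and the Ky Fan inequalities, we quote only Weyl's law on a manifold without boundary.

Several ingredients have a history. Lemma 1.1 is due to Birman and Solomyak [BS70]. The idea of cutting away a neighborhood of a closed null set was used for potential operators on nonsmooth surfaces by Agranovich and Amosov [AA96]; see also [A11] for surfaces with an edge. Proposition 2.4 is an estimate of Vishik and Eskin, cf. [E81] and [G15a, Sect. 3]. We prove it directly, by adapting the device of Widom [W60] and Devinatz [D64] of matching the argument of a Toeplitz symbol with that of an analytic function. What we contribute is the reduction of the whole problem to this one estimate.

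*On Chapter 3.* Let $M$ be the difference between the inverses of the mixed and the Dirichlet realization of a symmetric second-order elliptic operator. Birman [B62] gave the upper bound corresponding to
$$
\mu_j(M)\sim c(M)^{2/(n-1)}\,j^{-2/(n-1)}\quad\text{for }j\to\infty. \tag{0.2}
$$
The formula itself was shown for smooth interfaces, in [G11a] for principally Laplacian operators and in [G15b] for general operators when $n\ge3$. Our argument includes $n=2$ and nonsmooth interfaces.

## 1. Preliminaries

Let $X$ be a closed Riemannian manifold of dimension $n\ge1$. We put $\Lambda=(1-\Delta)^{1/2}$ and write $\|u\|_s=\|\Lambda^su\|_{L_2}$ for the norm in $H^s(X)$. The same notation is used on $\mathbb R^n$. All $\psi$do's are classical.

For an open set $\Omega\subset X$, $r^+$ denotes restriction to $\Omega$. The space $\dot H^s(\overline\Omega)$ consists of the elements of $H^s(X)$ supported in $\overline\Omega$, and $\overline H^s(\Omega)=r^+H^s(X)$ has the quotient norm. When $\Omega$ is smooth, $C_0^\infty(\Omega)$ is dense in $\dot H^s(\overline\Omega)$, so
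$$
|(F,w)|\le\|r^+F\|_{\overline H^{-s}}\|w\|_s\quad\text{for }F\in H^{-s}(X),\ w\in\dot H^s(\overline\Omega). \tag{1.1}
$$

We use two standard facts from the calculus, cf. e.g. [G09, Ch. 7–8].

**Interior parametrices.** Let $P$ have order $m$ and principal symbol $p_0$, and be elliptic on $\Omega$. For $\zeta\in C_0^\infty(\Omega)$ there is a $\psi$do $Q$ of order $-m$, with principal symbol $\zeta/p_0$ and kernel compactly supported in $\Omega\times\Omega$, such that
$$
QP=\zeta+S,\quad S\text{ smoothing}. \tag{1.2}
$$
Note that $QF$ depends only on $r^+F$.

**Operators with small symbol.** Let $a,\varepsilon>0$. Let $E$ be a $\psi$do of order $2a$ on $\mathbb R^n$, with symbol estimates uniform in $x$, whose principal symbol is bounded in modulus by $\varepsilon|\xi|^{2a}$. Then
$$
\|Eu\|_{-a}\le2\varepsilon\|u\|_a+C\|u\|_0. \tag{1.3}
$$
This follows from Gårding's inequality for $4\varepsilon^2\Lambda^{2a}-E^*\Lambda^{-2a}E$.

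The singular values $s_1(B)\ge s_2(B)\ge\dots$ of compact operators satisfy the Ky Fan inequalities
$$
s_{j+l-1}(B+B')\le s_j(B)+s_l(B'),\qquad s_{j+l-1}(BB')\le s_j(B)s_l(B').
$$
For $t>0$, set $\mathbf L_t(B)=\limsup_{j\to\infty}j^{t/n}s_j(B)$. Taking $l=j$ we get, when the terms on the right are finite,
$$
\begin{aligned}
\mathbf L_t(B+B')&\le2^{t/n}\bigl(\mathbf L_t(B)+\mathbf L_t(B')\bigr),\\
\mathbf L_{t+t'}(BB')&\le2^{(t+t')/n}\,\mathbf L_t(B)\,\mathbf L_{t'}(B').
\end{aligned} \tag{1.4}
$$

**Lemma 1.1** ([BS70]). *Let $B$ and $B_k$ be compact, with $\lim_jj^{t/n}s_j(B_k)=c_k$. If $c_k\to c<\infty$ and $\mathbf L_t(B-B_k)\to0$ for $k\to\infty$, then $\lim_jj^{t/n}s_j(B)=c$.*

*Proof.* Let $0<\theta<1$ and $l=\lceil\theta j\rceil$. Then
$$
s_{j+l-1}(B_k)-s_l(B-B_k)\le s_j(B)\le s_{j-l+1}(B_k)+s_l(B-B_k).
$$
Multiply by $j^{t/n}$, and let first $j\to\infty$ and then $k\to\infty$. This places all limit points of $j^{t/n}s_j(B)$ between $(1+\theta)^{-t/n}c$ and $(1-\theta)^{-t/n}c$. Now let $\theta\to0$. $\square$

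Finally we recall Weyl's law on $X$. If $B$ is a $\psi$do of order $-t<0$ with principal symbol $q$, then
$$
j^{t/n}s_j(B)\to\mathcal C_t(q)^{t/n},\qquad
\mathcal C_t(q)=\frac1{n(2\pi)^n}\int_X\int_{|\xi|=1}|q(x,\xi)|^{n/t}\,d\omega(\xi)\,dx. \tag{1.5}
$$
For inverses of positive elliptic operators this is the classical formula, cf. [S67], [H68]. The general case [BS77] follows by applying the classical formula to $B^*B+\varepsilon\Lambda^{-2t}$ and letting $\varepsilon\to0$ with Lemma 1.1; compare [P21].

In particular, an operator $B$ that is bounded from $L_2$ to $H^t$ has $\mathbf L_t(B)<\infty$, since $B=\Lambda^{-t}(\Lambda^tB)$. It then has $\mathbf L_{t'}(B)=0$ for $t'<t$.

## 2. Weyl asymptotics for Dirichlet realizations

### 2.1 Operators that are pseudodifferential outside a null set

**Theorem 2.1.** *Let $a,b>0$ and $m=a+b$, and let $\Gamma\subset X$ be closed and of measure zero. Let $q(x,\xi)$ be homogeneous of degree $-m$ in $\xi$ and bounded for $|\xi|=1$. Assume that the operator $T$ in $L_2(X)$ has the following properties:*

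(i) *$\|TF\|_a\le C\|F\|_{-b}$ for $F\in L_2(X)$.*

(ii) *For each $\zeta\in C_0^\infty(X\setminus\Gamma)$ there is a $\psi$do $Q_\zeta$ of order $-m$, with principal symbol $\zeta q$, such that $\mathbf L_m(\zeta T-Q_\zeta)=0$.*

*Then $j^{m/n}s_j(T)\to\mathcal C_m(q)^{m/n}$ for $j\to\infty$.*

*Proof.* By (i), $T=\Lambda^{-a}B\Lambda^{-b}$ with $B$ bounded in $L_2(X)$. Choose $\zeta_k\in C_0^\infty(X\setminus\Gamma)$ with $0\le\zeta_k\le1$ and $\zeta_k\to1$ pointwise on $X\setminus\Gamma$. By (1.4) and (1.5),
$$
\mathbf L_m\bigl((1-\zeta_k)T\bigr)\le2^{m/n}\,\mathbf L_a\bigl((1-\zeta_k)\Lambda^{-a}\bigr)\,\|B\|\,\mathbf L_b(\Lambda^{-b})
\le C\Bigl(\int_X(1-\zeta_k)^{n/a}dx\Bigr)^{a/n}\to0.
$$
In view of (ii) and (1.4), also $\mathbf L_m(T-Q_{\zeta_k})\to0$. Each $Q_{\zeta_k}$ satisfies (1.5), and $\mathcal C_m(\zeta_kq)\to\mathcal C_m(q)$ by dominated convergence. Lemma 1.1 gives the result. $\square$

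### 2.2 The Dirichlet realization and its a priori estimate

Let $\overline\Omega$ be a compact smooth $n$-dimensional manifold with boundary, embedded in an $n$-dimensional Riemannian manifold $\Omega_1$, where $n\ge2$. We make the hypothesis of [G15b].

**Assumption 2.2.** *$P$ is an elliptic $\psi$do on $\Omega_1$ of order $2a>0$, with type $a$ and factorization index $a$ relative to $\Omega$.*

The type condition will not be used separately, so we only recall the definition of the index [G15a, Sect. 3]. At $x_0\in\partial\Omega$, take coordinates in which $\Omega$ is given by $x_n>0$, and let $N=(0,\dots,0,1)$. Write the principal symbol as
$$
p_0(x_0,\xi)=|\xi|^{2a}e^{f(\xi)},
$$
with $f$ continuous on $\mathbb R^n\setminus\{0\}$ and homogeneous of degree $0$. Such an $f$ always exists when $n>2$. When $n=2$, its existence is the root condition, which is part of the definition. The factorization index is $a+(f(N)-f(-N))/2\pi i$, so Assumption 2.2 gives
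$$
f(N)=f(-N). \tag{2.1}
$$

The Dirichlet realization $P_{\rm Dir}$ is the operator in $L_2(\Omega)$ that acts as $r^+P$ on
$$
D(P_{\rm Dir})=\{u\in\dot H^a(\overline\Omega)\mid r^+Pu\in L_2(\Omega)\}. \tag{2.2}
$$
Functions on $\Omega$ are identified with their extensions by zero. The realization is unchanged if $P$ is multiplied on both sides by a cutoff function equal to $1$ near $\overline\Omega$. We can therefore replace $\Omega_1$ by a closed manifold $X$, with $P$ elliptic near $\overline\Omega$.

For strongly elliptic $P$, the estimate we need is obtained by testing $Pu$ against $u$. In general we test against $h(D)u$, with the following multiplier.

**Lemma 2.3.** *When (2.1) holds, there is an $h\in L_\infty(\mathbb R^n)$ such that $h(D)$ maps $\dot H^a(\overline{\mathbb R}{}^n_+)$ into itself, and $\operatorname{Re}(e^f\bar h)\ge c_0>0$ almost everywhere.*

*Proof.* For $\xi=(\xi',\xi_n)$ with $\xi'\ne0$, put
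$$
\omega=\frac{\xi'}{|\xi'|}\in S^{n-2},\qquad z=\frac{|\xi'|-i\xi_n}{|\xi'|+i\xi_n}\in S^1\setminus\{-1\}.
$$
These are coordinates for $\xi/|\xi|\neq\pm N$, and $z\to-1$ corresponds to $\xi/|\xi|\to\pm N$. By (2.1), $\operatorname{Im}f$ extends to a continuous function on $S^{n-2}\times S^1$. It is therefore the uniform limit of its Fejér means in $z$. A real trigonometric polynomial is the real part of a polynomial in $z$, so we can find
$$
g=\sum_{k=0}^Jg_k(\omega)z^k,\quad g_k\text{ continuous},\quad\text{with }|\operatorname{Im}f-\operatorname{Re}g|\le1.
$$
Take $h=e^{ig}$. Then
$$
\operatorname{Re}(e^f\bar h)=e^{\operatorname{Re}f-\operatorname{Im}g}\cos(\operatorname{Im}f-\operatorname{Re}g)\ge c_0>0.
$$
The multipliers $g_k(\omega)$ act in $x'$ only. Moreover, $z+1$ is the Fourier transform in $x_n$ of $2|\xi'|e^{-|\xi'|x_n}1_{\{x_n>0\}}$. Hence the bounded operator $g(D)$ in $H^a(\mathbb R^n)$ preserves support in $\{x_n\ge0\}$, and so does its exponential $h(D)=e^{ig(D)}$. $\square$

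**Proposition 2.4.** *Under Assumption 2.2,*
$$
\|u\|_a\le C\bigl(\|r^+Pu\|_{\overline H^{-a}}+\|u\|_0\bigr)\quad\text{for }u\in\dot H^a(\overline\Omega). \tag{2.3}
$$

*Proof.* For smooth $\zeta$ and any $\delta>0$,
$$
\|[P,\zeta]u\|_{-a}\le C\|u\|_{a-1}\le\delta\|u\|_a+C_\delta\|u\|_0.
$$
By a partition of unity, it therefore suffices to show (2.3) for $u$ supported in a small neighborhood of a given point $x_0\in\overline\Omega$. We work in a chart at $x_0$, with Euclidean norms and scalar product. If $x_0\in\partial\Omega$, take $h$ from Lemma 2.3. If $x_0\in\Omega$, take the chart inside $\Omega$ and put $h=p_0(x_0,\xi)/|p_0(x_0,\xi)|$.

Let $P_0$ be a Fourier multiplier with a smooth symbol equal to $p_0(x_0,\xi)$ for $|\xi|\ge1$, and set $w=h(D)u$. By Plancherel's theorem there are $c_1,C_1>0$ such that
$$
\|w\|_a\le C_1\|u\|_a,\qquad\operatorname{Re}(P_0u,w)\ge c_1\|u\|_a^2-C\|u\|_0^2.
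$$
Let $\varepsilon=c_1/(4C_1)$. Choose a cutoff function $\psi$ in the chart, with $0\le\psi\le1$ and $\psi=1$ near $x_0$, such that
$$
|p_0(x,\xi)-p_0(x_0,\xi)|\le\varepsilon|\xi|^{2a}\quad\text{for }x\in\operatorname{supp}\psi.
$$
The operator $E=\psi P\psi-P_0\psi^2$ has principal symbol $\psi(x)^2(p_0(x,\xi)-p_0(x_0,\xi))$, so it satisfies (1.3).

Now let $u\in\dot H^a(\overline\Omega)$ be supported where $\psi=1$. Then $P_0u=\psi Pu-Eu$. Moreover $\psi w\in\dot H^a(\overline\Omega)$, by Lemma 2.3 in the boundary case. Thus (1.1) and (1.3) give
$$
\begin{aligned}
c_1\|u\|_a^2-C\|u\|_0^2&\le|(Pu,\psi w)|+|(Eu,w)|\\
&\le C\|r^+Pu\|_{\overline H^{-a}}\|u\|_a+\tfrac12c_1\|u\|_a^2+C\|u\|_0\|u\|_a.
\end{aligned}
$$
Since $\|u\|_0\le\|u\|_a$, this implies (2.3). $\square$

### 2.3 The asymptotic formula

We can now prove Th. 2.7 of [G15b].

**Theorem 2.5.** *Let $P$ satisfy Assumption 2.2, and assume that $P_{\rm Dir}+c\colon D(P_{\rm Dir})\to L_2(\Omega)$ is bijective for some $c\in\mathbb C$. (Such a $c$ exists when $P$ is strongly elliptic.) Then the eigenvalues $s_j(P_{\rm Dir})$ of $(P_{\rm Dir}^*P_{\rm Dir})^{1/2}$, in nondecreasing order, satisfy*
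$$
s_j(P_{\rm Dir})=(C')^{-2a/n}j^{2a/n}+o(j^{2a/n})\quad\text{for }j\to\infty, \tag{2.4}
$$
*where*
$$
C'=\frac1{n(2\pi)^n}\int_\Omega\int_{|\xi|=1}|p_0(x,\xi)|^{-n/2a}\,d\omega(\xi)\,dx. \tag{2.5}
$$

*Proof.* The statement in parentheses follows from Gårding's inequality and the Lax–Milgram lemma on $\dot H^a(\overline\Omega)$.

We first note that
$$
\|u\|_a\le C\|r^+(P+c)u\|_{\overline H^{-a}}\quad\text{for }u\in\dot H^a(\overline\Omega). \tag{2.6}
$$
Otherwise there are $u_k$ with $\|u_k\|_a=1$ and $r^+(P+c)u_k\to0$ in $\overline H^{-a}$. A subsequence converges in $L_2$ by Rellich's theorem, and hence in $H^a$ by (2.3). Its limit is a nonzero element of the kernel of $P_{\rm Dir}+c$, which is impossible.

We apply Theorem 2.1 to $T=(P_{\rm Dir}+c)^{-1}r^+$, regarded as an operator in $L_2(X)$. Here $b=a$, $\Gamma=\partial\Omega$ and $q=1_\Omega/p_0$. Property (i) follows from (2.6), since $r^+(P+c)TF=r^+F$.

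In (ii) we may assume $\zeta\in C_0^\infty(\Omega)$, because $TF$ vanishes outside $\overline\Omega$. Take $Q$ and $S$ from (1.2). Since $QF$ depends only on $r^+F$, we have $Q(P+c)T=Q$, that is,
$$
\zeta T-Q=-(cQ+S)T.
$$
The right-hand side is bounded from $L_2$ to $H^{3a}$, so (ii) holds.

Theorem 2.1 now gives $j^{2a/n}s_j(T)\to(C')^{2a/n}$. Since $s_j(P_{\rm Dir}+c)=1/s_j(T)$, this is (2.4) for $P_{\rm Dir}+c$. Finally, the minimax formula
$$
s_j(P_{\rm Dir})=\min_{\substack{Y\subset D(P_{\rm Dir})\\ \dim Y=j}}\ \max_{u\in Y,\ \|u\|_0=1}\|P_{\rm Dir}u\|_{L_2(\Omega)}
$$
shows that $|s_j(P_{\rm Dir})-s_j(P_{\rm Dir}+c)|\le|c|$. $\square$

**Remark 2.6.** The proof also covers operators of order $m=a+b$, $b>0$, with factorization index $a$ and domain (2.2); cf. [G15b, Rem. 2.8]. In this case
$$
p_0(x_0,\xi)=(|\xi'|+i\xi_n)^a(|\xi'|-i\xi_n)^be^{f(\xi)},
$$
with $f$ satisfying (2.1). Multiply $h$ by $((1+|\xi'|^2)^{1/2}+i\xi_n)^{a-b}$ at boundary points, and by $(1+|\xi|^2)^{(a-b)/2}$ at interior points. The new $h(D)$ maps $H^a$ to $H^b$, and in the boundary case it still preserves support in $\overline{\mathbb R}{}^n_+$. Moreover, $\operatorname{Re}(p_0\bar h)\ge c_0'|\xi|^{2a}$ for large $|\xi|$, with $c_0'>0$. Then (2.3) and (2.6) follow with $\overline H^{-b}$ in place of $\overline H^{-a}$, and Theorem 2.1 gives (2.4)–(2.5) with $2a$ replaced by $m$.

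## 3. The mixed problem for second-order symmetric elliptic operators

### 3.1 The resolvent difference

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and smooth, with boundary $\Sigma$, interior normal $\vec n$ and trace operator $\gamma_0$. Consider a strongly elliptic operator and a Robin boundary operator,
$$
Au=-\sum_{j,k}\partial_j(a_{jk}\partial_ku)+a_0u,\qquad
\chi u=\sum_{j,k}n_j\gamma_0(a_{jk}\partial_ku)-\sigma\gamma_0u,
$$
with real smooth coefficients and $a_{jk}=a_{kj}$. The associated form is
$$
\mathfrak a(u,v)=\sum_{j,k}(a_{jk}\partial_ku,\partial_jv)_\Omega+(a_0u,v)_\Omega+(\sigma\gamma_0u,\gamma_0v)_\Sigma.
$$
Let $\Sigma_+\subset\Sigma$ be closed, and assume that its boundary $\Gamma$ in $\Sigma$ has surface measure zero. Put
$$
V=\dot H^{1/2}(\Sigma_+),\qquad W=\{u\in\overline H^1(\Omega)\mid\gamma_0u\in V\}.
$$
The form on $\dot H^1(\overline\Omega)$ defines the Dirichlet realization $A_\gamma$. The form on $W$ defines the mixed realization $A_{\chi,\Sigma_+}$, with the condition $\chi u=0$ on the interior $\Sigma_+^\circ$ and $\gamma_0u=0$ on $\Sigma\setminus\Sigma_+$. As in [G15b], we assume that a constant has been added to $A$ so that both have a positive lower bound. Then $\mathfrak a$ is coercive on $W$.

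Let $K$ be the Poisson operator, so that $AK\varphi=0$ and $\gamma_0K\varphi=\varphi$. Let $K^*$ be its adjoint as an operator from $L_2(\Sigma)$ to $L_2(\Omega)$. In coordinates where $x_n$ is the distance to $\Sigma$, write the principal symbol of $A$ at $\Sigma$ as $\underline a_{nn}\xi_n^2+2\beta(x',\xi')\xi_n+\varrho(x',\xi')$, and set
$$
\kappa_0=(\underline a_{nn}\varrho-\beta^2)^{1/2}.
$$
It is classical that $P=-\chi K$ and $K^*K$ are $\psi$do's on $\Sigma$ of orders $1$ and $-1$, cf. [B71], [G09]. Their principal symbols are computed from the decaying model solution $e=\exp(-x_n(\kappa_0+i\beta)/\underline a_{nn})$. They are, respectively,
$$
-(\underline a_{nn}\partial_n+i\beta)e\big|_{x_n=0}=\kappa_0,\qquad
\int_0^\infty|e|^2\,dx_n=\frac{\underline a_{nn}}{2\kappa_0}. \tag{3.1}
$$

Green's formula gives
$$
\mathfrak a(K\varphi,v)=(P\varphi,\gamma_0v)_\Sigma\quad\text{for }\varphi\in H^{1/2}(\Sigma),\ v\in\overline H^1(\Omega). \tag{3.2}
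$$
In particular, $(P\varphi,\varphi)=\mathfrak a(K\varphi,K\varphi)$ is coercive on $V$. The Lax–Milgram lemma therefore gives a bounded operator $T\colon H^{-1/2}(\Sigma)\to V$, nonnegative in $L_2(\Sigma)$, such that
$$
(PTg,\varphi)=(g,\varphi)\quad\text{for all }\varphi\in V. \tag{3.3}
$$
The Krein formula of [G11a] takes the following form.

**Proposition 3.1.** *$M=A_{\chi,\Sigma_+}^{-1}-A_\gamma^{-1}$ equals $KTK^*$.*

*Proof.* By (3.2), $W$ is the $\mathfrak a$-orthogonal sum of $\dot H^1(\overline\Omega)$ and $KV$. For $f\in L_2(\Omega)$, put $u=A_\gamma^{-1}f+KTK^*f\in W$. Then $\mathfrak a(u,v)=(f,v)$ for $v\in\dot H^1(\overline\Omega)$. For $v=K\varphi$ with $\varphi\in V$, (3.2) and (3.3) give
$$
\mathfrak a(u,v)=(PTK^*f,\varphi)=(K^*f,\varphi)=(f,v).
$$
Hence $u=A_{\chi,\Sigma_+}^{-1}f$. $\square$

### 3.2 Eigenvalues of the resolvent difference

For smooth $\Sigma_+$ and $n\ge3$, the following is Th. 3.8 of [G15b].

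**Theorem 3.2.** *The eigenvalues of $M$ satisfy $j^{2/(n-1)}\mu_j(M)\to c(M)^{2/(n-1)}$ for $j\to\infty$, where*
$$
c(M)=\frac1{(n-1)(2\pi)^{n-1}}\int_{\Sigma_+}\int_{|\xi'|=1}\Bigl(\frac{\underline a_{nn}(x')}{2\kappa_0(x',\xi')^2}\Bigr)^{(n-1)/2}d\omega(\xi')\,dx'. \tag{3.4}
$$

*Proof.* As in [G15b], we introduce $B=(K^*K)^{1/2}$. Since $K^*K$ is elliptic, nonnegative and injective, $B$ is a $\psi$do of order $-\frac12$ by [S67]. The polar decomposition $K=UB$, with $U$ isometric, gives $M=U(BTB)U^*$. Thus $\mu_j(M)=s_j(BTB)$.

We apply Theorem 2.1 to $BTB$ on the $(n-1)$-dimensional manifold $\Sigma$, with $a=b=1$ and $q=1_{\Sigma_+}\underline a_{nn}/(2\kappa_0^2)$. Property (i) holds because the three factors map
$$
H^{-1}\to H^{-1/2}\to H^{1/2}\to H^1.
$$

For (ii), let $\zeta,\psi\in C_0^\infty(\Sigma\setminus\Gamma)$ with $\psi=1$ near $\operatorname{supp}\zeta$. Put $\psi_+=1_{\Sigma_+}\psi\in C_0^\infty(\Sigma_+^\circ)$, so that $\psi T=\psi_+T$. By (3.3), $PTg=g$ on $\Sigma_+^\circ$. Hence (1.2), used for $\psi_+$, gives $\psi T=Q-ST$, where $Q$ has principal symbol $\psi_+/\kappa_0$. It follows that
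$$
\zeta BTB=\zeta BQB+\bigl(\zeta B(1-\psi)-\zeta BS\bigr)TB.
$$
The operator in parentheses is smoothing, and $\zeta BQB$ has principal symbol $\zeta q$ by (3.1). This shows (ii), and (3.4) is the constant $\mathcal C_2(q)$. $\square$
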